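\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Sunada's construction and knot complements]{Rigid cusps, Sunada's construction, and hyperbolic knot complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

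\begin{abstract}
We prove that Sunada's construction cannot produce a pair of non-isometric hyperbolic knot complements in $S^3$. The base may be any orbifold, orientable or not, and the knots may have hidden symmetries. The proof attaches a primitive permutation group to a knot complement that covers an orbifold with a rigid cusp. Using the classification of finite simple groups, we show that this group and the image of the cusp group determine the action, with two exceptions.
\end{abstract}

\maketitle

\section{Introduction}

Finite-index subgroups $\Gamma_1$ and $\Gamma_2$ of a group $\Gamma$ are \emph{almost conjugate} if the permutation representations $\C[\Gamma/\Gamma_1]$ and $\C[\Gamma/\Gamma_2]$ are isomorphic. Sunada \cite{Su} showed that the corresponding covers of a compact Riemannian manifold are isospectral. His construction and the arithmetic one of Vign\'eras \cite{Vi} are the standard sources of isospectral hyperbolic manifolds. Garoufalidis--Reid \cite{GR} used Sunada's to produce isospectral, non-isometric hyperbolic $3$-manifolds with one cusp, and Linowitz \cite{Li} gave examples with many cusps.

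It is an open problem whether two such manifolds can both be knot complements in $S^3$. Futer--Millichap \cite{FM} found pairs of knot complements whose length spectra agree on arbitrarily long initial segments. Vign\'eras' method does not apply, since the figure-eight is the only arithmetic knot \cite{Re}. Here we settle the question for Sunada's method.

Call hyperbolic $3$-manifolds $M_1$ and $M_2$ a \emph{Sunada pair} if there are a lattice $\Gamma<\mathrm{Isom}(\HH)$ and almost conjugate subgroups $\Gamma_1,\Gamma_2<\Gamma$ with $M_i$ isometric to $\HH/\Gamma_i$. We allow $\Gamma$ to contain torsion and orientation-reversing elements.

\begin{thm}\label{main}
If two hyperbolic knot complements in $S^3$ form a Sunada pair, then they are isometric.
\end{thm}

For knots without hidden symmetries this follows from known results. Such a knot complement covers orientable orbifolds only regularly \cite{NR}, and Boileau--Boyer--Cebanu--Walsh \cite{BBCW} showed that volume distinguishes it from the other knot complements commensurable with it. Both statements fail when there are hidden symmetries. The two dodecahedral knot complements of Aitchison--Rubinstein \cite{AR} are commensurable and have the same volume. Knots with hidden symmetries have not been classified, and DeBlois--Gharagozlou--Hoffman \cite{DGH} recently found new ones.

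We treat these knots by way of the following dichotomy. A \emph{knot group} will mean a lattice in $\PSL_2(\C)$ that uniformizes the complement of a knot in $S^3$.

\begin{thm}\label{dichotomy}
Let $\Gamma_1$ and $\Gamma_2$ be knot groups properly contained in a lattice $G<\PSL_2(\C)$, each with normal closure $G$. Let $N_i$ be the normalizer of $\Gamma_i$ in $G$, and let $S_i$ be the image of $G$ in $\Sym(G/N_i)$. Choose the numbering so that $|S_1|\leq|S_2|$. Then either $N_1$ and $N_2$ are conjugate in $G$, or $\Gamma_2$ acts transitively on $G/N_1$.
\end{thm}

In the first case the knots are cyclically commensurable, and \cite{BBCW} applies. In the second, $\C[G/\Gamma_2]$ contains none of the nontrivial constituents of the submodule $\C[G/N_1]$ of $\C[G/\Gamma_1]$.

\medskip\noindent{\it Remarks.}\ \
1.~Theorem \ref{main} does not decide whether isospectral, non-isometric knot complements exist. It shows that any such pair would consist of non-arithmetic manifolds that are not related by Sunada's construction.\smallskip\\
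2.~By \cite{GR}, the theorem is false for general one-cusped manifolds.\smallskip\\
3.~The proof depends on the classification of finite simple groups. We use it through the work of Li--Xia \cite{LX} on factorizations, and that of Liebeck--Saxl \cite{LS} and Burness--Guralnick \cite{BG} on fixed point ratios.
\medskip

Section \ref{sec:rigid} describes the lattices that contain a knot group. Section \ref{sec:monodromy} studies the action of $G$ on $G/N_i$. This action is primitive, the cusp group is transitive, and some cusp translation fixes exactly one third of the points. In Section \ref{sec:hexagonal} we show that a finite group has essentially only one action of this kind, leaving the case analysis for almost simple groups to Appendix \ref{app}. Section \ref{sec:pairs} proves both theorems.

\section{Rigid cusps}\label{sec:rigid}

The main result of this section, Proposition \ref{closure}, identifies the smallest lattice with a rigid cusp that lies between a knot group and a given lattice.

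Let $\Gamma_K$ be a knot group, conjugated so that $\infty$ is a parabolic fixed point. For a lattice $\Delta<\mathrm{Isom}(\HH)$ containing $\Gamma_K$, let $\Delta_\infty$ be the stabilizer of $\infty$ and let $T_\Delta$ be its subgroup of translations. We regard $T_\Delta$ as a lattice in $\C$. For a set $X$ of translations, write $\ncl{X}$ for the group generated by the $\Gamma_K$-conjugates of $X$. If $\mu\in T_{\Gamma_K}$ is a meridian, then $\Gamma_K=\ncl{\mu}$.

Suppose $\Delta$ preserves orientation. An element $z\mapsto uz+b$ of $\Delta_\infty$ conjugates the translation $t$ to $ut$. The multipliers $u$ form a cyclic group $R_\Delta$ of order $1$, $2$, $3$, $4$ or $6$. Hoffman \cite[Theorem 1.1]{Ho} proved that no hyperbolic knot complement covers an orbifold with cusp cross section $S^2(2,4,4)$, so the order is not $4$. Let $\omega=e^{2\pi i/3}$. We call $\Delta$ \emph{rigid} if $\omega\in R_\Delta$. Otherwise $R_\Delta\subset\{\pm1\}$.

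\begin{lemma}\label{onecusp}
If a lattice $\Delta$ contains $\Gamma_K$, then $\Delta=\Gamma_K\Delta_\infty$. If $X<T_\Delta$ is normalized by $\Delta_\infty$, then $\ncl{X}$ is the normal closure of $X$ in $\Delta$.
\end{lemma}

\begin{proof}
The two lattices have the same parabolic fixed points, and these form a single $\Gamma_K$-orbit. This gives the first assertion. It follows that every $\Delta$-conjugate of $X$ is a $\Gamma_K$-conjugate.
\end{proof}

The next lemma is due to Reid \cite[Lemma 4]{Re} and Neumann--Reid \cite[\S 9]{NR}.

\begin{lemma}\label{flexible}
A lattice $\Delta<\PSL_2(\C)$ containing $\Gamma_K$ normalizes $\Gamma_K$ if and only if it is not rigid.
\end{lemma}

\begin{proof}
If $\Delta$ is not rigid, apply Lemma \ref{onecusp} to $X=\Z\mu$. If $\Delta$ normalizes $\Gamma_K$, then $R_\Delta$ preserves the kernel of $T_{\Gamma_K}\to H_1(\Gamma_K)$. This kernel has rank one, so $\omega\notin R_\Delta$.
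\end{proof}

\begin{lemma}\label{cyclic}
If knot groups $\Gamma_1$ and $\Gamma_2$ have the same index in a non-rigid lattice $N<\PSL_2(\C)$, then $\HH/\Gamma_1$ and $\HH/\Gamma_2$ are isometric.
\end{lemma}

\begin{proof}
Each $\Gamma_i$ is normal in $N$ and is generated by conjugates of a translation. By Lemma \ref{onecusp}, $\Gamma_iT_N$ is therefore the normal closure $Z$ of $T_N$ in $N$, which does not depend on $i$. Since $Z_\infty=T_N$, both knot complements cover an orientable orbifold $\HH/Z$ with a torus cusp.

Such covers are cyclic, and the two knot complements then have a common finite cyclic cover; see \cite[Proposition 4.1]{BBCW} and its proof. By \cite[Theorem 1.7(3)]{BBCW}, distinct hyperbolic knots whose complements have a common finite cyclic cover have different volumes. Here the volumes agree.
\end{proof}

\begin{prop}\label{closure}
Let $\Gamma<\mathrm{Isom}(\HH)$ be a lattice containing $\Gamma_K$ whose orientation-preserving subgroup $\Gamma^+$ is rigid. Let $G=\ncl{\Z[\omega]\mu}$. Then:
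\begin{enumerate}
\item $G$ is contained in every lattice $\Delta$ with $\Gamma_K<\Delta<\Gamma$ and $\omega T_\Delta=T_\Delta$.
\item $G$ is rigid, and it is the normal closure of $\mu$ in $G$.
\item $G$ is the normal closure of $\Gamma_K$ in $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (1) is immediate from the definition of $G$. In particular $\Gamma_K<G<\Gamma^+$. The group $\Z[\omega]\mu$ is invariant under $R_{\Gamma^+}$, so $G$ is normal in $\Gamma^+$ by Lemma \ref{onecusp}.

Suppose that $G$ is not rigid. Then it normalizes $\Gamma_K$. It is generated by $\Gamma_K$ together with translations, and these commute with $\mu$, so it acts trivially on $H_1(\Gamma_K;\Q)=\Q\mu$. Hence $H_1(G;\Q)=\Q\mu$, and the kernel of $T_G\to H_1(G;\Q)$ has rank one. Since $G$ is normal in $\Gamma^+$, this kernel is invariant under $\omega$, which is impossible. Thus $G$ is rigid. In particular $\omega\mu$ is conjugate to $\mu$ in $G$, and (2) follows.

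The normal subgroup $G$ of $\Gamma^+$ contains a rotation with multiplier $\omega$, so it contains the commutators of this rotation with $T_\Gamma$. These form the index-three subgroup $(1-\omega)T_\Gamma$ of $T_\Gamma$. Hence $T_G$ is $T_\Gamma$ or $(1-\omega)T_\Gamma$. Both are normalized by all of $\Gamma_\infty$, because $1-\bar\omega$ is a unit multiple of $1-\omega$ in $\Z[\omega]$. By Lemma \ref{onecusp}, $G=\ncl{T_G}$ is normal in $\Gamma$. Together with (2) this proves (3).
\end{proof}

\section{Monodromy}\label{sec:monodromy}

In this section $G<\PSL_2(\C)$ is a lattice that properly contains a knot group $\Gamma_K$ and is its normal closure. By Lemma \ref{flexible}, $G$ is rigid, so Proposition \ref{closure} applies with $\Gamma=G$. Let $N$ be the normalizer of $\Gamma_K$ in $G$. We will read off properties of the action of $G$ on $G/N$ from the geometry of the cusp. The definition below collects the ones we need.

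\begin{dfn}\label{hex}
Let $S$ be a finite group, $B$ a solvable subgroup, and $A$ an abelian normal subgroup of $B$. A faithful primitive action of $S$ on $n$ points is \emph{hexagonal} with respect to $(A,B)$ if there are integers $\epsilon\in\{1,2\}$, $m\geq2$ and $k\leq36$, with $k$ the norm of a nonzero element of $\Z[\omega]$, such that:
\begin{enumerate}
\item[(H1)] $B$ is transitive and $n=3\epsilon km$.
\item[(H2)] $A$ has order $km^2$ and contains a copy of $(\Z/m)^2$.
\item[(H3)] For each prime $p$ dividing $m$, some element of $A$ of order $p$ fixes exactly $n/3$ points.
\item[(H4)] $S$ is the normal closure of an element of $A$ that fixes at least $n/3$ points, and the abelianization of $S$ has order $1$ or $3$.
\end{enumerate}
\end{dfn}

\begin{lemma}\label{maximal}
$N$ is a maximal proper subgroup of $G$, and $N/\Gamma_K$ is solvable.
\end{lemma}

\begin{proof}
By Lemma \ref{flexible}, $N$ is not rigid, so $N\neq G$. By the same lemma any larger subgroup of $G$ is rigid, so it equals $G$ by Proposition \ref{closure}(1). Lemma \ref{onecusp} shows that $N/\Gamma_K$ is a quotient of the solvable group $N_\infty$.
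\end{proof}

\begin{lemma}\label{six}
The index of $\Z[\omega]\mu$ in $T_G$ is at most $36$.
\end{lemma}

\begin{proof}
Normalize so that the maximal cusp of $\HH/\Gamma_K$ lifts to the horoball of height $1$ at $\infty$. By Lemma \ref{onecusp}, $G$ preserves the set of $\Gamma_K$-translates of this horoball. These have disjoint interiors, and one of them has Euclidean diameter $1$. So if $T_G=\Z[\omega]t$, then $|t|\geq1$.

By the $6$-theorem of Agol \cite{Ag} and Lackenby \cite{La}, filling along a slope of length greater than $6$ gives a manifold with infinite fundamental group. Hence $|\mu|\leq6$, and the index is $|\mu/t|^2\leq36$.
\end{proof}

\begin{prop}\label{monodromy}
Let $S$, $B$ and $A$ be the images of $G$, $G_\infty$ and $T_G$ in $\Sym(G/N)$. The action of $S$ on $G/N$ is hexagonal with respect to $(A,B)$.
\end{prop}

\begin{proof}
The action is primitive by Lemma \ref{maximal}, and $B$ is transitive by Lemma \ref{onecusp}. Put $\Lambda=T_N$. Since $N\neq G$, Proposition \ref{closure}(1) gives $\omega\Lambda\neq\Lambda$. The lattice $I=\Lambda+\omega\Lambda$ is a $\Z[\omega]$-submodule of $T_G$, because $\omega^2=-1-\omega$. Define
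\[ k=[T_G:I],\qquad m=[I:\Lambda],\qquad 3\epsilon=[R_G:R_N]. \]
Then $m\geq2$, $\epsilon\in\{1,2\}$, and $k$ is a norm from $\Z[\omega]$. Since $\mu\in I$, Lemma \ref{six} gives $k\leq36$. The degree of the action is $[G_\infty:N_\infty]=3\epsilon km$, which proves (H1).

The group $I/\Lambda$ is cyclic. Otherwise $\Lambda\subset jI$ for some integer $j>1$, and then $I=\Lambda+\omega\Lambda\subset jI$. It follows that $mI$ lies in each of $\Lambda$, $\omega\Lambda$ and $\omega^2\Lambda$. Any two of these lattices have sum $I$, and each has index $m$ in $I$. The intersection of any two thus has index $m^2$ in $I$, and so equals $mI$.

If $g\in G_\infty$ has multiplier $u$, then the stabilizer of $gN$ in $T_G$ is $u\Lambda$. So $G/N$ is divided into three classes, according to whether this stabilizer is $\Lambda$, $\omega\Lambda$ or $\omega^2\Lambda$. A rotation with multiplier $\omega$ permutes the classes cyclically, so they have equal size. The kernel of the action of $T_G$ is $mI$. Hence $A\cong T_G/mI$, which proves (H2). The subgroup $\Lambda/mI$ has order $m$, and each of its nontrivial elements fixes precisely the points of the first class. This proves (H3).

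The meridian lies in $\Lambda$, so it fixes the first class pointwise. It normally generates $G$ by Proposition \ref{closure}(2). The translations $\mu$, $\omega\mu$ and $\omega^2\mu$ are conjugate in $G$ and have sum zero, so $3\mu=0$ in the abelianization of $G$. This proves (H4).
\end{proof}

\section{Hexagonal actions}\label{sec:hexagonal}

This section concerns only finite groups. Its goal is the uniqueness statement below. Two transitive actions of a group are \emph{equivalent} if their point stabilizers are conjugate.

\begin{prop}\label{unique}
Suppose $S$ has two inequivalent actions that are hexagonal with respect to the same pair $(A,B)$. Then these are the two actions of $\Alt(6)$ of degree $6$, or the two actions of the Mathieu group $M_{12}$ of degree $12$.
\end{prop}

In both exceptional cases, a point stabilizer for either action is a nonabelian simple group, $\Alt(5)$ or $M_{11}$, and it is transitive in the other action.

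Appendix \ref{app} proves the following case of the proposition.

\begin{lemma}\label{almostsimple}
Proposition \ref{unique} holds if $S$ is almost simple.
\end{lemma}

The other cases are covered by the next two lemmas.

\begin{lemma}\label{onanscott}
A group with a hexagonal action is almost simple or is of affine type.
\end{lemma}

\begin{proof}
Let $x$ be the element provided by (H4). It is nontrivial and fixes at least a third of the points. By the O'Nan--Scott theorem \cite{LPS1}, there are two other possibilities to exclude.

In the first, $S$ lies in $\Sym(\Sigma)\wr\Sym(s)$, acting on $\Sigma^s$, where $|\Sigma|\geq5$ and $s\geq2$. If $x$ permutes the coordinates nontrivially, then one coordinate of a fixed point is determined by another. So $x$ fixes a proportion at most $1/|\Sigma|$ of the points, which is too few. Thus $x$ lies in $\Sym(\Sigma)^s$, and so does its normal closure $S$. Then $S$ preserves the partition by first coordinates, contradicting primitivity.

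In the second, the action is of simple diagonal type. The points are the classes $[y_1,\dots,y_s]$ of $s$-tuples in a nonabelian simple group $L$ under simultaneous left multiplication, where $s\geq2$. Since $x$ has a fixed point, we may conjugate so that it acts by $[y_i]\mapsto[\alpha(y_{\sigma(i)})]$ for some $\alpha\in\mathrm{Aut}(L)$ and $\sigma\in\Sym(s)$.

Suppose $\sigma$ fixes an index $j$, and normalize tuples by $y_j=1$. The fixed points are then the solutions of $y_i=\alpha(y_{\sigma(i)})$ for all $i$. Their proportion is at most $1/|L|$ if $\sigma\neq1$. It is at most $1/[L:C_L(\alpha)]\leq1/5$ if $\sigma=1$.

Suppose instead that $\sigma$ fixes no index. By (H4), $S$ has no subgroup of index two, so $s\geq3$. The number $c$ of cycles of $\sigma$ is then at most $s-2$. A tuple representing a fixed point satisfies $\alpha(y_{\sigma(i)})=dy_i$ for some $d\in L$ and all $i$. It is determined by $d$ and one entry from each cycle. So at most $|L|^c$ of the $|L|^{s-1}$ points are fixed, which is again too few.
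\end{proof}

\begin{lemma}\label{affine}
If $S$ has a hexagonal action of affine type, then all of its faithful primitive actions are equivalent.
\end{lemma}

\begin{proof}
Let $V$ be the regular elementary abelian normal subgroup. By (H1) we have $V\cong\F_3^a$ with $a\geq2$, and $k$ and $m$ are powers of $3$. So $A$ is a $3$-group by (H2). The fixed set of the element $x$ from (H4) is a proper affine subspace containing at least a third of the points, so it is a hyperplane. As $x$ has $3$-power order, its linear part is a transvection.

Thus $S/V$ is an irreducible subgroup of $\mathrm{SL}(V)$ generated by transvections. Over $\F_3$ each transvection generates a full root subgroup. By a theorem of McLaughlin \cite{Mc}, an irreducible group generated by such root subgroups over a field other than $\F_2$ is $\mathrm{SL}(V)$ or $\Sp(V)$. In either case $H^1(S/V,V)=0$. For even $a$ this holds because $S/V$ contains $-1$, and for $\mathrm{SL}_a(3)$ in general see \cite{Be}.

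Therefore all complements of $V$ in $S$ are conjugate. The point stabilizer of any faithful primitive action is such a complement.
\end{proof}

Lemmas \ref{almostsimple}, \ref{onanscott} and \ref{affine} together prove Proposition \ref{unique}.

\section{Sunada pairs}\label{sec:pairs}

We now compare the actions attached to two knot groups.

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Assume that $\Gamma_2$ is not transitive on $G/N_1$. Let $C_i$ be the kernel of the action of $G$ on $G/N_i$.

We claim that $C_1=C_2$. Suppose that $C_1$ is not contained in $N_2$. Then $G=N_2C_1$ by Lemma \ref{maximal}, so $\Gamma_2C_1$ is normal in $G$. Since $\Gamma_2$ normally generates $G$, we get $\Gamma_2C_1=G$, and $\Gamma_2$ is transitive on $G/N_1$. This contradiction shows that $C_1<N_2$, and hence $C_1<C_2$. The claim follows because $|S_1|\leq|S_2|$.

So $S=G/C_1$ acts faithfully on both $G/N_1$ and $G/N_2$. By Proposition \ref{monodromy}, both actions are hexagonal with respect to the images of $T_G$ and $G_\infty$. Suppose they are inequivalent. By Proposition \ref{unique}, $N_2/C_1$ is then a nonabelian simple group that is transitive on $G/N_1$. Since $N_2/\Gamma_2$ is solvable, $\Gamma_2$ maps onto $N_2/C_1$. Again $\Gamma_2$ is transitive, a contradiction. Therefore $N_1$ and $N_2$ are conjugate.
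\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma_1$ and $\Gamma_2$ be knot groups that are almost conjugate in a lattice $\Gamma$. They have the same index in $\Gamma^+$. If $\Gamma^+$ is not rigid, we are done by Lemma \ref{cyclic}. So assume that it is rigid.

The normal closure of $\Gamma_i$ in $\Gamma$ is generated by the elements that have a fixed point in $\Gamma/\Gamma_i$. It is therefore determined by the character of $\C[\Gamma/\Gamma_i]$, and so it is the same group $G$ for $i=1$ and $i=2$. By Proposition \ref{closure}, $G$ is rigid and is normally generated by any $\Gamma$-conjugate of $\Gamma_1$ or $\Gamma_2$. Define $N_i$ and $S_i$ as in Theorem \ref{dichotomy}, and number the knots so that $|S_1|\leq|S_2|$. Replacing $\Gamma_2$ by a $\Gamma$-conjugate does not change $|S_2|$.

For a subgroup $H$ of $G$, let $o(H)$ be its number of orbits on $G/N_1$. As a $G$-module, $\C[\Gamma/\Gamma_i]$ is the direct sum of the modules $\C[G/\gamma\Gamma_i\gamma^{-1}]$, where $\gamma$ runs over coset representatives for $G$ in $\Gamma$. Hence
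\[ \dim\mathrm{Hom}_G\big(\C[G/N_1],\,\C[\Gamma/\Gamma_i]\big)=\sum_{\gamma}o(\gamma\Gamma_i\gamma^{-1}). \]
The group $\Gamma_1$ fixes a point of $G/N_1$, and $N_1\neq G$, so $o(\Gamma_1)\geq2$. The sum thus exceeds $[\Gamma:G]$ for $i=1$. By almost conjugacy it also does so for $i=2$. After replacing $\Gamma_2$ by a conjugate, we may therefore assume that it is not transitive on $G/N_1$.

By Theorem \ref{dichotomy}, a further conjugate of $\Gamma_2$ lies in $N_1$. This lattice is not rigid, by Lemma \ref{flexible}, so Lemma \ref{cyclic} completes the proof.
\end{proof}

\appendix

\section{Proof of Lemma \ref{almostsimple}}\label{app}

Let $S$ be almost simple with socle $L$. Consider an action of degree $n$ that is hexagonal with respect to $(A,B)$, with point stabilizer $H$. Then $S=BH$ is a factorization with a solvable factor. By (H4), $S=L$ whenever $\Out(L)$ is a $2$-group. Maximal subgroups, element orders and centralizer orders of individual groups are taken from the Atlas \cite{At}.

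We use two bounds on fixed points in primitive actions of almost simple groups.
\begin{itemize}
\item (Burness--Guralnick \cite[Corollary 3]{BG}.) An element of prime order $p\geq5$ fixes a proportion at most $1/p$ of the points, with two kinds of exception up to permutation isomorphism. The first is an alternating or symmetric group acting on subsets of a fixed size. The second has socle $\PSL_2(q)$ with $q\geq8$, and there the proportion is $2/(q+1)$.
\item (Liebeck--Saxl \cite[Theorem 1]{LS}.) Suppose the socle is of Lie type over $\F_q$ with $q\geq5$, and is not isomorphic to any $\PSL_2(q')$. Then a nontrivial element fixes a proportion at most $4/(3q)$ of the points.
\end{itemize}
In the second bound $4/(3q)<1/3$, so (H3) excludes those socles.

Let $r$ be the largest divisor of $n$ that is prime to $6$. Call $n$ \emph{admissible} if it is divisible by $6$ or by $9$, and $r\in\{1,7,13,19,25,31\}$.

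\begin{lemma}\label{admissible}
Unless the action is permutation isomorphic to an action of an alternating group on subsets, $n$ is admissible and $r$ divides $k$.
\end{lemma}

\begin{proof}
By (H3) and the first bound, $m$ has no prime factor other than $2$ and $3$. So $n=3\epsilon km$ is divisible by $6$ or $9$, and $r$ is the part of $k$ prime to $6$. The norms from $\Z[\omega]$ between $1$ and $36$ are $1$, $3$, $4$, $7$, $9$, $12$, $13$, $16$, $19$, $21$, $25$, $27$, $28$, $31$ and $36$.
\end{proof}

\begin{lemma}\label{alternating}
Lemma \ref{almostsimple} holds if $L=\Alt(t)$.
\end{lemma}

\begin{proof}
Here $S=L$. We first exclude the action on $l$-element subsets for $2\leq l<t/2$. If $B$ is transitive on these, then it is transitive on pairs \cite{LW}, and hence primitive on the $t$ letters. Its abelian normal subgroup $A$ is then elementary abelian of order $t$. Since $A$ is not cyclic and $t\geq5$, we have $t\geq8$. But (H1) and (H2) give $\binom{t}{2}\leq n\leq3|A|=3t$, which forces $t\leq7$.

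Suppose $t\geq11$. By \cite[Theorem D]{LPS2}, in any factorization of $\Alt(t)$ into proper subgroups, one factor lies between $\Alt(t-l)$ and $\Sym(t-l)\times\Sym(l)$ for some $1\leq l\leq5$. That factor is not solvable, so it is $H$. Thus only the natural action can be hexagonal.

For $5\leq t\leq10$, the degrees of the primitive actions other than those on subsets are as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
t&5&6&7&8&9&10\\ \hline
n&6&6,10,15&15&15,35&120,280,840&126,945,2520
\end{array}
\]
The action of $\Alt(6)$ of degree $15$ differs from the action on pairs by an automorphism, so it has been excluded. By Lemma \ref{admissible}, only the degrees $6$ and $126$ remain. For $t=5$ and $t=10$ each of these is the degree of a single action, and the natural action is not hexagonal because $3$ does not divide $t$. So two inequivalent hexagonal actions can occur only for $t=6$, in degree $6$.
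\end{proof}

For the other socles we use the classification by Li--Xia of factorizations with a solvable factor. The statement below is extracted from \cite[Theorem 1.1, Tables 1.1 and 1.2, Propositions 4.1 and 4.4]{LX}, taking the second factor to be maximal. For $\PSL_3(3)$, $\PSL_3(4)$, $\PSp_4(3)$, $M_{11}$ and $M_{12}$, we have listed every primitive degree that is possible under the hypothesis on $S$.

\begin{fact}
Let $S$ be an almost simple primitive group of degree $n$ that has a solvable transitive subgroup and an abelianization of odd order. Assume that its socle $L$ is not alternating. If $L$ is of Lie type over $\F_q$ and is not isomorphic to any $\PSL_2(q')$, assume also that $q\leq4$. Then one of the following holds.
\begin{enumerate}
\item $L=\PSL_2(q)$. Either $n\in\{7,11,55,57,68,203,253,1711\}$, or the action is the one on the projective line, of degree $q+1$, or it is the one on non-split maximal tori, of degree $q(q-1)/2$.
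\item $L$ and $n$ are listed in Table \ref{small}.
\item $L$ is not in Table \ref{small}, and the action is one of these:
\begin{enumerate}
\item $\PSL_d(q)$ on points or on hyperplanes, $d\geq5$;
\item $\Sp_{2d}(q)$ on quadratic forms of minus type, $q$ even, $d\geq3$;
\item $\PSU_{2d}(q)$ on nonsingular points, $d\geq2$;
\item $\Omega_{2d+1}(3)$ on hyperplanes of minus type, $d\geq4$;
\item $\POm^+_{2d}(q)$ on an orbit of nonsingular points, $d\geq5$.
\end{enumerate}
\end{enumerate}
\end{fact}

\begin{table}[ht]
\[
\begin{array}{l|l||l|l}
L&n&L&n\\ \hline
\PSL_3(3)&13,\ \mathbf{144},\ \mathbf{234}&\PSU_4(3)&\mathbf{162},\ 540\\
\PSL_3(4)&21,\ 56,\ 120,\ 280,\ 960&\Omega_7(3)&\mathbf{351},\ 1080,\ \mathbf{3159}\\
\PSL_4(3)&40,\ \mathbf{117},\ \mathbf{2106}&\Omega_8^+(2)&120,\ 960\\
\PSL_4(4)&85,\ \mathbf{1008},\ \mathbf{24192}&\POm_8^+(3)&1080,\ \mathbf{28431}\\
\PSL_5(2)&31,\ 155&\Omega_8^+(4)&16320\\
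\PSp_4(3)&\mathbf{27},\ \mathbf{36},\ 40,\ 45&M_{11}&11,\ \mathbf{12},\ 55,\ 66,\ 165\\
\Sp_4(4)&120&M_{12}&\mathbf{12},66,\mathbf{144},220,396,495,1320\\
\PSp_6(3)&155520&M_{24}&\mathbf{24}\\
\PSU_3(3)&\mathbf{36}&\text{other sporadic}&22,23,100,253,1782,2058
\end{array}
\]
\caption{Possible degrees for small socles. The admissible ones are in bold.}\label{small}
\end{table}

\begin{proof}[Proof of Lemma \ref{almostsimple}]
By Lemma \ref{alternating} we may assume that $L$ is not alternating. Then $n$ is admissible and the Fact applies. We show that, for fixed $(A,B)$, at most one action is hexagonal unless $L=M_{12}$ and $n=12$.

\smallskip\noindent\emph{Case (1).} None of the eight listed degrees is admissible. The numbers $q+1$ and $q(q-1)/2$ are not both divisible by $3$, so at most one action remains.

\smallskip\noindent\emph{Case (2).} We go through the bold entries of Table \ref{small}.

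The degrees $234$, $117$, $2106$, $351$, $3159$ and $28431$ have $r=13$ and are divisible by $9$. So $k=13$ and $3$ divides $m$, and $A$ contains $(\Z/3)^2\times\Z/13$. For each of the four socles concerned, $|\Out(L)|$ divides $24$. Hence $L$ has an element of order $39$. None of these four groups has such an element.

For $L=\PSL_4(4)$ we have $S=L$ and $r=7$. So $A$ is a noncyclic abelian group with an element of order $7$. Such an element acts irreducibly on a $3$-dimensional subspace of $\F_4^4$, and its centralizer in $L$ is cyclic of order $63$. This is a contradiction.

For $L=\PSU_4(3)$ and $n=162$, we have $S=L$ and $H=\PSL_3(4)$. By (H3), some $x\in H$ of order $2$ or $3$ has $54$ fixed points. The group $H$ has one class of elements of each of these orders, with centralizers of order $64$ and $9$. So $x$ has $|C_L(x)|/|C_H(x)|$ fixed points, and $|C_L(x)|$ must be $3456$ or $486$, respectively. But in $L$ the centralizer of an involution has order $1152$, and that of an element of order $3$ has order $5832$, $972$ or $81$.

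For $L=\PSp_4(3)$, (H1) and (H2) show that $|A|$ is odd if $n=27$ and even if $n=36$. So at most one of these degrees occurs for a given $A$, and each is the degree of a single action.

For $L=M_{12}$ and $n=144$, (H1) and (H2) show that $24$ divides $|A|$. But $S=L$, and the centralizers of elements of order $3$ have orders $54$ and $36$. So only the two actions of degree $12$ remain.

The other bold entries are $\PSL_3(3)$ in degree $144$, $\PSU_3(3)$ in degree $36$, $M_{11}$ in degree $12$ and $M_{24}$ in degree $24$. Each comes from a single conjugacy class of maximal subgroups, and it is the only entry left for its socle.

\smallskip\noindent\emph{Case (3).} Each socle occurs in only one of the five families. There is only one action in (b), (c) and (d), and in (e) for even $q$.

In (e) with $q=3$, we have $n=3^{d-1}(3^d-1)/2$, so $r$ is the odd part of $3^d-1$. This is $121$ for $d=5$ and $91$ for $d=6$. For $d\geq7$ it is at least $(3^d-1)/(4d)>31$. So $n$ is not admissible.

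In (a) we have $n=(q^d-1)/(q-1)$. If $q=3$, this is not divisible by $3$. If $q=4$, it is odd, so admissibility requires $9\mid n$. This forces $9\mid d$, and then $73\mid n$, a contradiction. If $q=2$, then $S=L$ and every element fixes $2^a-1$ points for some $a$. By (H3), some $a$ satisfies $3\cdot2^a=2^d+2$, which is impossible for $d>2$.
\end{proof}

\end{document}
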